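# Homoclinical structure of SICNNs with couplings of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract**

Shunting inhibitory cellular neural networks (SICNNs) with rectangular input currents are known to reproduce the homoclinic and heteroclinic orbits of the map generating the currents when the couplings are weak. We remove the restriction on the coupling strength when the inputs are nonnegative, the firing rate is slower than linear, and the couplings satisfy Kolmogorov's cycle condition. This follows from a criterion that also contains the weak coupling theorem and allows delays. The two structural conditions are then shown to be necessary. For networks without delay or self-coupling, and with a nondecreasing firing rate vanishing at zero, we determine exactly which firing rates and couplings transmit homoclinic orbits for all decay rates and nonnegative inputs.

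**Keywords:** Shunting inhibitory cellular neural networks; Homoclinic and heteroclinic outputs; Rectangular input currents; Strong coupling; Kolmogorov's cycle condition

## 1 Introduction

Homoclinic and heteroclinic motions are basic signatures of complicated dynamics, and one may ask whether a neural network preserves them when they occur in its input. We study this question for the SICNNs of Bouzerdoum and Pinter [4]. If the cells of the lattice are numbered $i=1,\dots,N$, the model reads

$$
x_i'=-a_ix_i-\sum_j c_{ij}f(x_j)x_i+u_i(t). \tag{1.1}
$$

Here $a_i>0$ is a decay rate, $c_{ij}\ge0$ is the strength with which cell $j$ inhibits cell $i$, $f\ge0$ is the firing rate, and $u_i$ is the input. In a lattice, $c_{ij}=0$ unless the cells are neighbors. We will not need this restriction.

Using the functional definitions of Akhmet [1], Fen and Tokmak Fen [7] proved that (1.1) inherits the homoclinic, heteroclinic and hyperbolic structure of a map that generates rectangular inputs. They take $f$ bounded by $M_f$, with Lipschitz constant $L_f$, and require

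$$
(M_f+L_fK_0)\max_i\sum_jc_{ij}<\min_i a_i, \tag{1.2}
$$

where $K_0$ is an a priori bound on the outputs. The result was extended to retarded SICNNs in [8], and to quasilinear equations with piecewise constant argument, under a smallness condition on the nonlinearity, in [9]. Symmetric networks of arbitrary strength were treated by Lyapunov functions in [4, 6]. Those results concern constant inputs, and they do not compare two responses to a time-dependent input.

The present study goes further in two ways.

1. Theorem 3.1 gives the conclusions of [7], and their converses, under a condition that is implied by (1.2) for every delay. Without delay, the condition also holds **for couplings of any strength** if the inputs are nonnegative, $f$ is nondecreasing, $f(s)/s$ is nonincreasing, and the couplings are balanced around cycles.
2. Theorem 4.1 turns these structural conditions into a **necessary and sufficient** criterion. It also shows that for inputs of both signs the only even firing rates that work, in a network with feedback, are the multiples of $|s|$.

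Several ingredients are borrowed. The distinction between slower and faster than linear signal functions is Grossberg's [10], and the cycle condition is Kolmogorov's [11]. State-dependent metrics are standard in contraction theory [12], as are integral terms that compensate for delays. Contraction of reaction systems in $L^1$ and polyhedral norms is studied in [2, 5]. What we add is a metric built from $\int f(s)s^{-1}ds$, in which the shunting terms cancel, together with inputs that separate outputs whenever the cancellation fails.

Section 2 describes the model and the conditions. Section 3 establishes the homoclinic and heteroclinic motions, and Section 4 proves necessity. An example is given in Section 5, and Section 6 concludes.

## 2 The model

Let $\tau\ge0$, and consider

$$
x_i'(t)=-a_ix_i(t)-\sum_jc_{ij}f(x_j(t-\tau))x_i(t)+u_i(t),\qquad u(t)=L(t)+P(t,\zeta). \tag{2.1}
$$

The rectangular currents are $P(t,\zeta)=\zeta_k$ for $t\in(\theta_k,\theta_{k+1}]$, where $\theta_k$ is strictly increasing and $\theta_k\to\pm\infty$ as $k\to\pm\infty$. The sequence $\zeta=\{\zeta_k\}_{k\in\mathbb Z}$ satisfies $\zeta_{k+1}=F(\zeta_k)$, where $F:\Lambda\to\Lambda$ is continuous and $\Lambda\subset\mathbb R^N$ is bounded. The set of these orbits is $\Theta$. Solutions are locally absolutely continuous, and $\|\cdot\|$ is the maximum norm. The model of [7] has $\tau=0$.

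We assume the following.

**(C1)** The function $f:\mathbb R\to[0,\infty)$ is locally Lipschitz.

**(C2)** The function $L$ is continuous, and there are numbers $\underline u_i\le0<\overline u_i$ such that $\underline u_i\le L_i(t)+\xi_i\le\overline u_i$ for all $t\in\mathbb R$ and $\xi\in F(\Lambda)$.

The inputs are called *nonnegative* if all $\underline u_i=0$. Put

$$
U_i=\max\{-\underline u_i,\overline u_i\},\qquad J_i=[\underline u_i/a_i,\ \overline u_i/a_i],\qquad J=\bigcup_iJ_i,
$$

and let $L_f>0$ be a Lipschitz constant of $f$ on the interval $J$.

Every solution satisfies

$$
x_i(t)=G_i(t,t_0)x_i(t_0)+\int_{t_0}^tG_i(t,s)u_i(s)\,ds, \tag{2.2}
$$

where

$$
G_i(t,s)=\exp\Big(-\int_s^t\Big[a_i+\sum_jc_{ij}f(x_j(r-\tau))\Big]dr\Big)\le e^{-a_i(t-s)}.
$$

Hence solutions exist and are bounded in forward time. Call a continuous function $x$ *admissible* if, for all $i$,

$$
x_i(t)\in J_i,\qquad |x_i(t')|\le|x_i(t)|+U_i(t'-t)\quad\text{for }t'\ge t.
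$$

The integral term in (2.2) is admissible, and so is every solution bounded on $\mathbb R$.

Our main condition is the following.

**(C3)** There are numbers $p_i>0$, $\kappa>0$ and a continuous function $w:J\to(0,\infty)$ such that, with $\psi(s)=sw(s)$:

- **(a)** either $w$ is constant, or the inputs are nonnegative and $w$ is nonincreasing;
- **(b)** $\psi(s_2)-\psi(s_1)\ge\max\{|f(s_2)-f(s_1)|,\ \kappa(s_2-s_1)\}$ for $s_1\le s_2$ in $J$;
- **(c)** for every $i$,
$$
\sigma_i:=p_ia_i-\sum_j\sup\big\{p_jc_{ji}|\psi(s')|-p_ic_{ij}f(s)\big\}>0,
$$
where the supremum is over $s,s'\in J_j$ with $|s'|\le|s|+2\tau U_j$.

We now give three cases in which (C3) is easy to check. The *graph* of the network has an arrow $j\to i$ whenever $i\ne j$ and $c_{ij}>0$, and its cycles are understood to be directed. The couplings are *balanced* if

$$
c_{i_1i_2}c_{i_2i_3}\cdots c_{i_qi_1}=c_{i_2i_1}c_{i_3i_2}\cdots c_{i_1i_q} \tag{2.3}
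$$

for every list of distinct cells $i_1,\dots,i_q$. This holds for symmetric couplings, and more generally for $c_{ij}=\alpha_iS_{ij}\beta_j$ with $S$ symmetric.

The firing rate is *slower than linear* if $f$ is nondecreasing on $[0,\infty)$ and $f(s)/s$ is nonincreasing on $(0,\infty)$. The linear case is included, as is every concave nondecreasing $f$.

**(H1)** The matrix $A=(L_fU_ic_{ij}/a_i^2)$ has spectral radius less than one.

**(H2)** The couplings are balanced, the inputs are nonnegative, $f$ is slower than linear, and

$$
2\tau L_f\sum_jc_{ij}U_j<a_i\quad\text{for all }i. \tag{2.4}
$$

**(H3)** The couplings are balanced, $f(s)\ge L_f|s|$ on $J$, and (2.4) holds.

For $\tau=0$, inequality (2.4) is automatic, so (H2) and (H3) put no bound on the couplings or on the input amplitudes.

The hypotheses of [7] imply (H1). Indeed, with the input bounds used there, $K_0\ge U_i/a_i$ for all $i$, so (1.2) makes every row sum of $A$ less than one.

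**Lemma 2.1.** *Under (C1) and (C2), each of (H1), (H2), (H3) implies (C3).*

**Proof.** Under (H1), the row vector $\pi=(1,\dots,1)\sum_{n\ge0}A^n$ is positive and $\pi A<\pi$ componentwise. Take $w\equiv L_f$ and $p_i=\pi_i/a_i$. Then (a) and (b) hold. The sum in (c) is at most $\sum_j\pi_jA_{ji}<\pi_i=p_ia_i$.

Under (H2), let $w_0(s)=\min\{f(s)/s,L_f\}$, extended continuously to $s=0$. Under (H3), let $w_0\equiv L_f$. Put $\psi_0(s)=sw_0(s)$.

In the first case, $\psi_0$ equals $L_fs$ up to some point of $J$ and equals $f(s)$ beyond it. In both cases, therefore, $\psi_0$ is nondecreasing and $L_f$-Lipschitz, its increments dominate the absolute increments of $f$, and $|\psi_0|\le f$. For $\varepsilon>0$, the function $w=w_0+\varepsilon$ satisfies (a) and (b) with $\kappa=\varepsilon$. For the pairs $s,s'$ in (c), we have

$$
|\psi(s')|-f(s)\le2\tau L_fU_j+O(\varepsilon). \tag{2.5}
$$

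An arrow inside a strongly connected component of the graph lies on a cycle, so by (2.3) the reverse arrow is present too. On each component, fix one weight $p_i>0$ and propagate it along arrows by the rule

$$
p_jc_{ji}=p_ic_{ij}.
$$

By (2.3), the result does not depend on the path. Now number the components so that arrows between them go from lower to higher numbers, and multiply the weights on the $n$th component by $\varepsilon^n$.

If $j$ is in the component of $i$, then by (2.5) its term in (c) is at most $p_ic_{ij}(2\tau L_fU_j+O(\varepsilon))$. Otherwise its term is at most $p_jc_{ji}\max_J|\psi|$. This is $O(\varepsilon)p_i$, because $c_{ji}>0$ forces $j$ into a later component. Thus

$$
\sigma_i/p_i\ge a_i-2\tau L_f\sum_jc_{ij}U_j-O(\varepsilon),
$$

which is positive for small $\varepsilon$. $\square$

## 3 Homoclinic and heteroclinic motions

We use the definitions of [1, 7]. For $\zeta\in\Theta$, the stable set $W^s(\zeta)$ consists of the orbits $\eta\in\Theta$ with $\|\eta_k-\zeta_k\|\to0$ as $k\to\infty$. The unstable set $W^u(\zeta)$ is defined with $k\to-\infty$.

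An orbit $\eta\ne\zeta$ is *homoclinic* to $\zeta$ if $\eta\in W^s(\zeta)\cap W^u(\zeta)$. An orbit $\eta\ne\zeta^1,\zeta^2$ is *heteroclinic* to $\zeta^1,\zeta^2$ if $\eta\in W^s(\zeta^1)\cap W^u(\zeta^2)$. The set $\Theta$ is *hyperbolic* if each stable set and each unstable set has at least two elements.

The same terms apply, with $t\to\pm\infty$, to the set $\mathscr A$ of solutions of (2.1), $\zeta\in\Theta$, that are bounded on $\mathbb R$.

**Lemma 3.1.** *Under (C1)–(C3), there are $K,\lambda>0$ with the following property. Let $x,y$ be admissible on $[t_0-\tau,\infty)$. Suppose that for $t\ge t_0$ they satisfy the differential equation in (2.1) with bounded measurable inputs $u,v$, where $\underline u_i\le u_i\le\overline u_i$. Then, for $t\ge t_0$,*

$$
\|x(t)-y(t)\|\le Ke^{-\lambda(t-t_0)}+K\int_{t_0}^te^{-\lambda(t-s)}\|u(s)-v(s)\|\,ds. \tag{3.1}
$$

**Proof.** Let $\Psi(s)=\int_0^sw$ and $W=\max_Jw$. Define

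$$
z_i=\Psi(x_i)-\Psi(y_i),\qquad d_i=|\psi(x_i)-\psi(y_i)|,
$$

$$
\bar f_i=\tfrac12\big(f(x_i)+f(y_i)\big),\qquad \bar\psi_i=\tfrac12\big(|\psi(x_i)|+|\psi(y_i)|\big).
$$

The quantities $z_i$, $x_i-y_i$ and $\psi(x_i)-\psi(y_i)$ have the same sign, and

$$
(\min_Jw)\,|x_i-y_i|\le|z_i|\le(W/\kappa)\,d_i. \tag{3.2}
$$

Since $w(s)s=\psi(s)$, differentiation gives

$$
\begin{aligned}
z_i'={}&[w(x_i)-w(y_i)]u_i+w(y_i)(u_i-v_i)-a_i[\psi(x_i)-\psi(y_i)]\\
&-\sum_jc_{ij}\big[\psi(x_i)f(x_j(t-\tau))-\psi(y_i)f(y_j(t-\tau))\big].
\end{aligned}
$$

By (a), the first term multiplied by $\operatorname{sgn}z_i$ is nonpositive. In the last line, use the identity

$$
\alpha\beta-\alpha'\beta'=\tfrac12(\alpha-\alpha')(\beta+\beta')+\tfrac12(\alpha+\alpha')(\beta-\beta').
$$

Together with (b), this yields, almost everywhere,

$$
|z_i|'\le W|u_i-v_i|-d_i(t)\Big[a_i+\sum_jc_{ij}\bar f_j(t-\tau)\Big]+\bar\psi_i(t)\sum_jc_{ij}d_j(t-\tau). \tag{3.3}
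$$

The inequality also holds almost everywhere on $\{z_i=0\}$, since there $|z_i|'=0$ and $d_i=0$.

Set

$$
V(t)=\sum_ip_i|z_i(t)|+\sum_{i,j}p_jc_{ji}\int_{t-\tau}^te^{\lambda(s+\tau-t)}\,\bar\psi_j(s+\tau)\,d_i(s)\,ds.
$$

When $V$ is differentiated, the contributions of the lower limits cancel the last terms of (3.3). Using (3.2), we obtain

$$
V'+\lambda V\le W\sum_ip_i|u_i-v_i|-\sum_id_i(t)B_i(t),
$$

where

$$
B_i(t)=p_ia_i+\sum_j\big[p_ic_{ij}\bar f_j(t-\tau)-e^{\lambda\tau}p_jc_{ji}\bar\psi_j(t+\tau)\big]-\lambda p_iW/\kappa .
$$

By admissibility, (c) applies to $(s,s')=(x_j(t-\tau),x_j(t+\tau))$ and to the corresponding values of $y_j$. Averaging the two gives

$$
B_i(t)\ge\sigma_i-(e^{\lambda\tau}-1)\max_J|\psi|\sum_jp_jc_{ji}-\lambda p_iW/\kappa.
$$

Fix $\lambda>0$ so small that the right side is nonnegative for every $i$. Then $V'+\lambda V\le W\sum_ip_i|u_i-v_i|$. The value $V(t_0)$ is bounded independently of $x$, $y$ and $t_0$, so integration and (3.2) give (3.1). $\square$

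**Lemma 3.2.** *Under (C1)–(C3), for each $\zeta\in\Theta$ the network (2.1) has exactly one solution $\phi_\zeta$ bounded on $\mathbb R$. Every solution converges to it exponentially as $t\to\infty$. Moreover, for $\eta,\zeta\in\Theta$,*

$$
\|\phi_\eta(t)-\phi_\zeta(t)\|\le K\int_0^\infty e^{-\lambda r}\|P(t-r,\eta)-P(t-r,\zeta)\|\,dr. \tag{3.4}
$$

**Proof.** The solutions with zero initial function on $[-n-\tau,-n]$, $n=1,2,\dots$, take values in $\prod_iJ_i$ and are uniformly Lipschitz. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly to a solution bounded on $\mathbb R$. Letting $t_0\to-\infty$ in (3.1) proves uniqueness and (3.4).

Let $x$ be any solution on $[t_0,\infty)$, and let $y$ be the integral term in (2.2). Then $y$ is admissible and $x-y$ decays exponentially. For $t\ge t_0+\tau$, the function $y$ satisfies the network equation with input

$$
v_i=u_i+y_i\sum_jc_{ij}\big[f(y_j(t-\tau))-f(x_j(t-\tau))\big].
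$$

By (C1), $v-u$ decays exponentially. Lemma 3.1, applied to $\phi_\zeta$ and $y$ from the time $t_0+\tau$, completes the proof. $\square$

**Lemma 3.3.** *Under (C1)–(C3), the map $\zeta\mapsto\phi_\zeta$ is injective. If $\eta\in W^s(\zeta)$, then $\phi_\eta\in W^s(\phi_\zeta)$, and the same holds for unstable sets. Both implications are equivalences if $\inf_k(\theta_{k+1}-\theta_k)>0$.*

**Proof.** The implications follow from (3.4) by dominated convergence.

For $0<h\le\min\{1,\theta_{k+1}-\theta_k\}$, subtract the equations for $\phi_\eta$ and $\phi_\zeta$ and integrate over $[\theta_k,\theta_k+h]$. This gives

$$
h\|\eta_k-\zeta_k\|\le C\sup_{\theta_k-\tau\le t\le\theta_k+h}\|\phi_\eta(t)-\phi_\zeta(t)\|,
$$

with $C$ independent of $k$ and $h$. Injectivity follows. When one $h$ serves for all $k$, so do the converse implications. $\square$

Lemmas 2.1, 3.2 and 3.3 together prove the first main result.

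**Theorem 3.1.** *Suppose that (C1)–(C3) hold. In particular, (C1), (C2) and any one of (H1)–(H3) suffice. Then each $\zeta\in\Theta$ determines a unique bounded output $\phi_\zeta$, which attracts all solutions exponentially, and:*

1. *if $\eta$ is homoclinic to $\zeta$, then $\phi_\eta$ is homoclinic to $\phi_\zeta$;*
2. *if $\eta$ is heteroclinic to $\zeta^1,\zeta^2$, then $\phi_\eta$ is heteroclinic to $\phi_{\zeta^1},\phi_{\zeta^2}$;*
3. *if $\Theta$ is hyperbolic, then so is $\mathscr A$.*

*If $\inf_k(\theta_{k+1}-\theta_k)>0$, the converses of all three assertions hold as well.*

## 4 Necessity of the conditions

Throughout this section, $\tau=0$ and $c_{ii}=0$ for all $i$. The function $f$ satisfies (C1) and $f(0)=0$, and on $[0,\infty)$ it is nondecreasing and not identically zero.

We say that $(f,c)$ *transmits homoclinic orbits* for a class of inputs if the following holds for all decay rates $a_i>0$ and all $L,F,\{\theta_k\}$ giving inputs in that class: whenever $\eta$ is homoclinic to $\zeta$, some bounded output for $\eta$ is homoclinic to some bounded output for $\zeta$. By rescaling time, allowing all decay rates includes allowing all positive multiples of $c$.

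Let $e_i$ be the $i$th unit vector. A bounded continuous input $L$ on $[0,\infty)$ with $L(0)=0$ is *separating* if, for some $i$ and $A_0>0$, the solutions of (1.1) with $u=L$ starting from $0$ and from $A_0e_i$ are not asymptotic as $t\to\infty$.

**Lemma 4.1.** *Suppose that a separating input exists for some decay rates. Then, for a tent map $F$, there is an orbit $\eta$ homoclinic to a fixed point $\zeta$ such that the bounded outputs $\phi_\eta,\phi_\zeta$ are unique but $\phi_\eta\notin W^s(\phi_\zeta)$. If the separating input is nonnegative, so are the inputs in this example.*

**Proof.** Extend $L$ by zero to $t<0$, and take $\theta_k=k$. For $\beta>0$, let

$$
\Lambda=\{se_i:0\le s\le\beta\},\qquad F(se_i)=\min\{2s,\,2\beta-2s\}e_i.
$$

The orbit given by $\eta_k=2^{k+1}\beta e_i$ for $k\le-1$ and $\eta_k=0$ for $k\ge0$ is homoclinic to $\zeta\equiv0$.

For $t\le0$, only cell $i$ receives an input. By (2.2), all other components of a bounded solution vanish there, and cell $i$ then obeys $x_i'=-a_ix_i+P_i$. Both bounded outputs are therefore unique. We have $\phi_\zeta(0)=0$, and $\beta$ can be chosen so that $\phi_\eta(0)=A_0e_i$. For $t>0$, both outputs are driven by $L$ alone. $\square$

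**Lemma 4.2.** *If two cells inhibit each other and $f$ is not slower than linear, then a nonnegative separating input exists for suitable decay rates.*

**Proof.** Label the two cells $1$ and $2$. The other cells receive no input and stay at zero. There are $0<s_1<s_2$ with $s_2f(s_1)<s_1f(s_2)$. Choose $b>0$ small, and then $E$, so that

$$
s_2(b+f(s_1))<E<s_1(b+f(s_2)). \tag{4.1}
$$

Let $\chi(t)=\min\{\max\{t,0\},1\}$, and take $a_1=c_{12}b$ and $a_2=c_{21}b$. Choose the inputs so that the equations become

$$
x_1'=c_{12}\big[E\chi(t-T)-x_1(b+f(x_2))\big],\qquad
x_2'=c_{21}\big[E\chi(t)-x_2(b+f(x_1))\big].
$$

The solution $y$ starting from $0$ has $y_1=0$ on $[0,T]$, and $y_2(T)\to E/b>s_2$ as $T\to\infty$. Fix $T\ge1$ with $y_2(T)>s_2$. By (4.1), $y$ remains in $\{0\le y_1\le s_1,\ y_2\ge s_2\}$ for $t\ge T$.

The solution $x$ starting from $A_0e_1$ satisfies $x_2\le E/b$, and hence

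$$
x_1(t)\ge A_0e^{-c_{12}(b+f(E/b))t}.
$$

For large $A_0$, we thus have $x_1>s_2$ on $[0,T+1]$. Then (4.1) gives $x_2\le s_1$ on that interval, and it keeps $x$ in $\{x_1\ge s_2,\ 0\le x_2\le s_1\}$ afterwards. Consequently $x_1-y_1\ge s_2-s_1$ for $t\ge T+1$. $\square$

To treat unbalanced couplings, we pass a difference between two solutions from cell to cell. Define

$$
\Phi(s)=\int_0^s\frac{f(r)}r\,dr,\qquad s\ge0.
$$

This function is locally Lipschitz and unbounded. Where it is positive, it is strictly increasing and $f>0$. Thus $\Phi^{-1}$ is defined and continuous on $(0,\infty)$.

Take all decay rates equal to $a\in(0,1)$. In the absence of input, each coordinate of a nonnegative solution is nonincreasing and satisfies $x_i(t)\le x_i(0)e^{-at}$, and

$$
\frac d{dt}\Phi(x_i)=-f(x_i)\Big(a+\sum_lc_{il}f(x_l)\Big). \tag{4.2}
$$

Fix $\mu>0$. A pair $x,y$ of nonnegative states has *type* $(i,g)$ if

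$$
x_l,y_l\le a^2\ \ (l\ne i),\qquad\min\{\Phi(x_i),\Phi(y_i)\}\le\mu+1,\qquad|\Phi(x_i)-\Phi(y_i)|=g.
$$

Without input, both states decrease to zero. Therefore a pair of type $(i,g)$ can be brought to any type $(i,g')$ with $0<g'\le g$ by *waiting*.

A *pulse* of area $X$ at cell $j$ is a continuous triangular input, applied to that cell alone, with integral $X$ and duration $h$. Fix $a$, and fix bounds on the states and the areas. The other terms of (1.1) are bounded during a pulse, uniformly in $h\le1$. Hence we can choose a single $h$ for which every such pulse changes the state by $Xe_j$, up to an error of norm at most $a^2$. All pulses below are chosen in this way. The coordinates other than $j$ do not increase during a pulse.

**Lemma 4.3.** *Let $c_{ji}>0$, and put $\rho=c_{ji}/c_{ij}\in(0,\infty]$. Let $g>0$ and $0<g'<\rho g$. For every sufficiently small $a$, each pair of type $(i,g)$ can be brought to type $(j,g')$ by a common input. This input consists of a nonnegative pulse at cell $j$, followed by at least one unit of time without input. The height of the pulse is bounded independently of the pair.*

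**Proof.** Name the two states so that $\Phi(x_i)=\ell$ and $\Phi(y_i)=\ell+g$, where $0\le\ell\le\mu+1$. Both coordinates are at most $R=\Phi^{-1}(\mu+1+g)$.

Measure time from the end of the pulse. The constants in the $O$ terms depend only on $f,c,\mu,g$. For $l\ne i,j$ and $t\ge0$,

$$
f(x_l(t)),\ f(y_l(t))=O(a^2e^{-at}). \tag{4.3}
$$

*Case 1: $c_{ij}>0$.* Use the area $X=\Phi^{-1}(\mu+\rho(\ell+g))$, which is bounded independently of $a$, and put $T=a^{-1/2}$. The mutual inhibition terms cancel in (4.2), so

$$
\frac d{dt}\big[\Phi(x_j)-\rho\Phi(x_i)\big]=O(a),
$$

and likewise for $y$. On $[0,T]$, it follows that

$$
\Phi(x_j)-\rho\Phi(x_i)=\mu+\rho g+O(\sqrt a),\qquad\Phi(y_j)-\rho\Phi(y_i)=\mu+O(\sqrt a).
$$

For small $a$, both $f(x_j)$ and $f(y_j)$ are therefore at least $f_*=f(\Phi^{-1}(\mu/2))>0$ on $[0,T]$. Hence

$$
x_i(T),\ y_i(T)\le Re^{-c_{ij}f_*/\sqrt a}\le a^2,
$$

and consequently

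$$
\Phi(x_j(T))=\mu+\rho g+O(\sqrt a),\qquad\Phi(y_j(T))=\mu+O(\sqrt a). \tag{4.4}
$$

The pair has type $(j,\rho g+O(\sqrt a))$, and waiting brings it to type $(j,g')$.

*Case 2: $c_{ij}=0$.* Put

$$
T=a^{-1}\log(R/a^2),\qquad X=\exp\big(aT+c_{ji}(\ell+g/2)/a\big).
$$

Then $x_i(T),y_i(T)\le a^2$. Cell $j$ does not inhibit cell $i$, so (4.2) and (4.3) give

$$
\frac d{dt}\Phi(x_i)=-f(x_i)\big(a+O(a^2)\big),
$$

and likewise for $y$, whatever the size of $X$. Integrating,

$$
\int_0^Tf(x_i)\,dt=\frac\ell a+O(1),\qquad\int_0^Tf(y_i)\,dt=\frac{\ell+g}a+O(1).
$$

By (4.3), the corresponding integrals for $l\ne i,j$ are $O(a)$. Also, $X\ge1$ for small $a$, so $x_j(0)$ and $y_j(0)$ are $X(1+O(a^2))$. The equation for cell $j$ now yields

$$
\log x_j(T)=\frac{c_{ji}g}{2a}+O(1),\qquad\log y_j(T)=-\frac{c_{ji}g}{2a}+O(1).
$$

Thus $\Phi(x_j(T))\to\infty$ and $\Phi(y_j(T))\to0$ as $a\to0$, uniformly over the pairs. For small $a$, waiting again produces type $(j,g')$.

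In both cases, once $a$ is fixed, the areas are bounded and a single pulse duration can be used. This bounds the heights. $\square$

We can now prove the second main result.

**Theorem 4.1.** *Under the assumptions of this section, the following hold.*

1. *The pair $(f,c)$ transmits homoclinic orbits for nonnegative inputs if and only if either the graph has no cycle, or the couplings are balanced and $f$ is slower than linear.*
2. *Suppose also that $f$ is even. Then $(f,c)$ transmits homoclinic orbits for inputs of arbitrary sign if and only if either the graph has no cycle, or the couplings are balanced and $f(s)=\alpha|s|$ for some $\alpha>0$.*

*When a criterion is met, all conclusions of Theorem 3.1 hold for the corresponding inputs. When it is not met, transmission fails in an example where both bounded outputs are unique.*

**Proof.** *Sufficiency.* If the graph has no cycle, the matrix $A$ is nilpotent and (H1) holds. The remaining cases are (H2) and (H3) with $\tau=0$. Theorem 3.1 applies in each case.

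*Necessity in assertion 1.* By Lemma 4.1, it is enough to construct a nonnegative separating input whenever the criterion fails.

Suppose first that the couplings are not balanced. Reversing the list in (2.3) if necessary, we find distinct cells $i_1,\dots,i_q$, with $i_{q+1}=i_1$, such that

$$
\prod_{n=1}^qc_{i_{n+1}i_n}>\prod_{n=1}^qc_{i_ni_{n+1}}.
$$

The ratios $\rho_n=c_{i_{n+1}i_n}/c_{i_ni_{n+1}}\in(0,\infty]$ have product greater than one. Hence there are positive numbers $g_1,\dots,g_{q+1}$ with

$$
g_1=g_{q+1}=1,\qquad g_{n+1}<\rho_ng_n.
$$

Take $\mu=1$, and fix $a$ so small that Lemma 4.3 applies to all $q$ transitions $(i_n,g_n)\to(i_{n+1},g_{n+1})$.

The states $0$ and $\Phi^{-1}(1)e_{i_1}$ form a pair of type $(i_1,1)$. Apply the $q$ transitions in order, and repeat indefinitely. Each lasts at least one unit of time, so the resulting input is defined on $[0,\infty)$. It is continuous, bounded and nonnegative, and it vanishes at $0$. The pair has type $(i_1,1)$ at arbitrarily large times. Since $\Phi$ is Lipschitz on bounded sets, the input is separating.

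Suppose next that the couplings are balanced, the graph has a cycle, and $f$ is not slower than linear. By (2.3), two consecutive cells of the cycle inhibit each other. Lemma 4.2 then supplies the separating input.

*Necessity in assertion 2.* In view of assertion 1, we may assume that two cells, labeled $1$ and $2$, inhibit each other, and that $f$ is slower than linear but not linear on $[0,\infty)$. Then $f>0$ on $(0,\infty)$, and there are $0<s_1<s_2$ with $f(s_1)/s_1>f(s_2)/s_2$. Because $\Phi'(s)=f(s)/s$ is continuous and nonincreasing on $(0,\infty)$,

$$
\Phi(s_1+d)-\Phi(s_1)>\Phi(s_2+d)-\Phi(s_2)\quad\text{for every }d>0. \tag{4.5}
$$

Take $\mu=\Phi(s_2)$, and carry out Case 1 of Lemma 4.3 up to the time $T$. By (4.4), as $a\to0$ the two activities of cell $j$ tend uniformly to $s_2$ and $s_2+d$, where $\Phi(s_2+d)-\Phi(s_2)=\rho g$.

Now apply a pulse of negative area $s_1-s_2$ at cell $j$. The activities become $s_1+o(1)$ and $s_1+d+o(1)$. By (4.5), for small $a$ the pair has type $(j,g'')$ with $g''>\rho g$. Waiting brings it to type $(j,\rho g)$ exactly.

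The ratios for the two directions between cells $1$ and $2$ are reciprocal. We can therefore alternate forever between the types $(1,1)$ and $(2,c_{21}/c_{12})$, starting from the states $0$ and $\Phi^{-1}(1)e_1$. As before, the resulting input is separating, and Lemma 4.1 finishes the proof. $\square$

## 5 An Example

Consider the $3\times3$ network in Section 4 of [7], with all couplings multiplied by an arbitrary $\nu>0$. The smallest decay rate is $0.3$, and the largest row sum of the couplings is $0.033\nu$. The strength of a connection between neighbors depends only on the transmitting cell. Since the neighbor relation is symmetric, the couplings are balanced for every $\nu$.

Take $f(s)=|s|/(1+|s|)$, and add a constant to each continuous input to make it nonnegative. As in [7], let a logistic map on $[0,1]$ generate the rectangular currents. Condition (1.2) fails for every $\nu\ge10$, since $M_f\ge1$. Condition (H2), however, holds for every $\nu>0$.

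The map $s\mapsto3.9s(1-s)$ has an orbit through $1/3.9$ homoclinic to the fixed point $2.9/3.9$. The map $s\mapsto4s(1-s)$ has an orbit through $1/4$ heteroclinic to $3/4$ and $0$ [3, 7]. By Theorem 3.1, these orbits produce homoclinic and heteroclinic outputs at every coupling strength. With $f(s)=|s|$, condition (H3) gives the same conclusion for the original sign-changing inputs.

The structural conditions cannot be relaxed even slightly. Take three cells with $f(s)=|s|$, no self-coupling, and all other couplings equal to $1$ except for $c_{21}=1+\varepsilon$. For $\varepsilon=0$, homoclinic orbits are always transmitted. For each $\varepsilon>0$, Theorem 4.1 gives decay rates and nonnegative inputs for which transmission fails.

Similarly, the firing rate $\arctan(s^2)/9$ used in [7] is not slower than linear. With this firing rate, some restriction on the parameters is unavoidable even for two symmetrically coupled cells.

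## 6 Conclusions

Weak coupling is not required for a SICNN to reproduce the homoclinical structure of its input. For nonnegative inputs, balanced couplings and a slower than linear firing rate suffice at every strength. Within the class of Section 4, these two conditions are also necessary for transmission at all decay rates as soon as the graph has a cycle.

Theorem 3.1 allows self-coupling, a positive resting firing rate and delay, whereas Theorem 4.1 does not. The exact classification in those cases, and the optimal replacement for the delay bound (2.4), are not determined here.
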